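\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}[1]{\mathcal{K}^{\langle #1\rangle}}
\newcommand{\V}[2]{V_{#1}^{\langle #2\rangle}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short construction of reflected Brownian motion]
{A short construction of reflected Brownian motion on simple nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta, Olszewski and Pietruska-Pa{\l}uba showed that Brownian motion on an unbounded planar nested fractal with the good labelling property, folded onto one complex, is a Feller and strong Feller diffusion with a continuous symmetric transition density. We give a short proof of this theorem in its full generality. The Markov property is read off from one step of the approximating random walk, continuity from a sum over complexes, and symmetry from scaling.

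\medskip
\noindent
2020 \emph{MS Classification}: Primary 60J60, 28A80; Secondary 60J25, 60J35.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion on nested fractals goes back to Lindstr{\o}m \cite{Lin}, who extended the construction on the Sierpi\'nski gasket \cite{BP}. Its heat kernel was estimated by Kumagai \cite{Kum}, and the theory is surveyed in \cite{Bar}. In the study of random Schr\"odinger operators on an unbounded fractal $\K{\infty}$ one needs a conservative process on the bounded piece $\K{M}$ that is a function of the free process $Z$. It is obtained by applying to $Z$ a folding map $\pi_M:\K{\infty}\to\K{M}$.

This was first done on the gasket by Pietruska-Pa{\l}uba \cite{PP}. Kaleta, Olszewski and Pietruska-Pa{\l}uba \cite{KOP} introduced the good labelling property, under which $\pi_M$ exists on a planar nested fractal. Their main theorem says that $\pi_M(Z)$ is then a Feller and strong Feller diffusion with a continuous symmetric transition density $g_M$. It is the starting point for the estimates in \cite{O} and for the work on the density of states in \cite{BKOP1,BKOP2}. On Sierpi\'nski carpets, a folded diffusion was shown to be symmetric and Markov by Barlow, Bass, Kumagai and Teplyaev \cite[Theorem 4.1]{BBKT}, with Dirichlet form methods.

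The obstacle in \cite{KOP} is that two vertices with the same image under $\pi_M$ may lie in different numbers of complexes, so their neighbourhoods need not be isometric. It is overcome there by an excursion decomposition of the approximating walks, an induction over the successive hitting times of the grid, and a decomposition of the Brownian path at those times. Continuity and symmetry of $g_M$ rest on estimates in a graph metric.

We prove the same theorem (Theorems \ref{th:main} and \ref{th:process}) from three observations.
\begin{itemize}
\item[(a)] When $g_M$ is written as a sum over complexes, as in the method of images, the multiplicities of vertices disappear from the formula. Continuity is then the Weierstrass test.
\item[(b)] A step of the approximating walk is an average over the cells containing the current point. Folding repeats every term of this average equally often, so it does not change the average. Hence the folded walk is a Markov chain, and this passes to the limit. No hitting times are needed.
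\item[(c)] Averaged over $\K{n}$, the kernel $g_M$ is symmetric up to the mass that leaves $\K{n}$. By scaling, this is the mass that leaves $\K{M}$ in a time tending to zero.
\end{itemize}
Step (b) checks the classical criterion for a function of a Markov process to be Markov \cite{Dyn,KS}. The idea of averaging over $\K{n}$ in (c) comes from \cite[Lemma 4.4]{KOP}; what changes is the treatment of the error. We take from \cite{KOP} the setting and the definitions. The facts we quote about the free process are listed in Section \ref{sec:free}, and all of them are also used in \cite{KOP}.

Sections \ref{sec:fractals} and \ref{sec:folding} fix the notation for the fractal and the folding. The theorem is stated and proved in Section \ref{sec:reflected}. The appendix checks the geometric hypothesis under which the heat kernel bound is stated in \cite{Kum}.

\section{Nested fractals and their complexes}\label{sec:fractals}

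Let $L>1$ and $\Psi_i(x)=x/L+\nu_i$, $i=1,\dots,N$, be maps of $\R^2$ with $\nu_1=0$. Let $\K{0}$ be the nonempty compact set with $\K{0}=\bigcup_i\Psi_i(\K{0})$. Write $V_0$ for the set of \emph{essential} fixed points, that is, the fixed points $x$ of the maps such that $\Psi_i(x)=\Psi_j(y)$ for some fixed point $y$ and some $i\ne j$.

\begin{definition}\label{def:snf}
We call $\K{0}$ a \emph{simple nested fractal} if $\#V_0\ge2$ and the following hold.
\begin{itemize}
\item[(1)] (Open set condition) For some nonempty open set $O$, the sets $\Psi_i(O)$ are disjoint subsets of $O$.
\item[(2)] (Nesting) $\Psi_i(\K{0})\cap\Psi_j(\K{0})=\Psi_i(V_0)\cap\Psi_j(V_0)$ for $i\neq j$.
\item[(3)] (Symmetry) The reflection $S_{x,y}$ exchanging two distinct points $x,y\in V_0$ maps each $\Psi_i(V_0)$ onto some $\Psi_j(V_0)$.
\item[(4)] (Connectivity) The intersection graph of the sets $\Psi_i(V_0)$ is connected.
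\end{itemize}
\end{definition}

Throughout, the $\Psi_i$ have no rotation part and $V_0$ is the vertex set of a regular $k$-gon, $k\ge3$. This is the setting in which the good labelling property and the theorem of \cite{KOP} are formulated. (It is shown in \cite[Section 2]{KOP} to include every planar simple nested fractal with a common isometry part, other than a segment.)

Put $\K{M}=L^M\K{0}$ for $M\in\Z$. These sets increase with $M$, and their union $\K{\infty}$ is the \emph{unbounded simple nested fractal} (USNF). For a word $w=i_1\dots i_r$ let $\Psi_w=\Psi_{i_1}\circ\dots\circ\Psi_{i_r}$. An \emph{$M$-complex} is a set
\[
\Delta=L^{M+r}\Psi_w(\K{0})=\K{M}+\nu_\Delta ,
\]
where $r\geq0$ is the length of $w$. Its set of \emph{vertices} is $V(\Delta)=L^MV_0+\nu_\Delta$. Since $\nu_1=0$, any two $M$-complexes can be written with the same $r$. We denote by $\cT_M$ the family of $M$-complexes and by $\V{M}{\infty}$ the set of all their vertices.

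We use the following standard consequences of Definition \ref{def:snf} (see \cite{Lin,Bar}). Distinct $M$-complexes meet only in common vertices. For $m\le M$, an $M$-complex is the union of $N^{M-m}$ complexes of order $m$, and each $m$-complex lies in exactly one $M$-complex. The sets $\V{m}{\infty}$ increase as $m$ decreases, and their union $V_*$ is dense in $\K{\infty}$.

Let $\mu$ be the Hausdorff measure on $\K{\infty}$ of dimension $d_f=\log N/\log L$, with $\mu(\K{0})=1$. It has no atoms, it is preserved by isometries, and $\mu(LA)=N\mu(A)$. Its restriction to any complex has full support in that complex.

Finally, let $\mathcal R_M$ be the group of the $k$ rotations of the polygon $V(\K{M})$.

\begin{lemma}\label{lem:geom}
Let $m\le M$ be integers.
\begin{itemize}
\item[(1)] The number of $\Delta\in\cT_M$ with $|\nu_\Delta|\le R$ is $O(R^2)$ as $R\to\infty$. In particular, a bounded set meets finitely many $M$-complexes.
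\item[(2)] Each rotation in $\mathcal R_M$ maps $\K{M}$ onto itself and permutes the $m$-complexes in $\K{M}$, taking vertices to vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the open set condition, the sets $L^MO+\nu_\Delta$, $\Delta\in\cT_M$, are disjoint. They contain translates of one fixed disc, and it remains to compare areas.

(2) We may take $M=0$. A reflection $S=S_{x,y}$ preserves the polygon $V_0$. If $S\Psi_i(V_0)=\Psi_j(V_0)$, then $S\Psi_iS$ and $\Psi_j$ are homotheties with the same ratio and the same image of $V_0$, so they are equal. Thus conjugation by $S$ permutes the $\Psi_i$. It follows that $S(\K{0})=\K{0}$ and that $S\Psi_w=\Psi_{w'}S$ with $w'$ of the same length as $w$. This is the assertion for $S$. For consecutive vertices $x,y,z$, the rotation $S_{x,z}S_{x,y}$ generates $\mathcal R_0$.
\end{proof}

\section{Good labelling and the folding map}\label{sec:folding}

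\begin{definition}[\cite{KOP}]
A \emph{good labelling} of order $M$ is a map $\ell_M:\V{M}{\infty}\to\{1,\dots,k\}$ that is bijective on $V(\K{M})$ and such that for each $\Delta\in\cT_M$ there is $R_\Delta\in\mathcal R_M$ with
\[
\ell_M(v)=\ell_M\big(R_\Delta(v-\nu_\Delta)\big),\qquad v\in V(\Delta).
\]
The fractal has the \emph{good labelling property} (GLP) if such a map exists for one $M$, and hence, by scaling, for every $M$.
\end{definition}

From now on we assume the GLP, fix $M\in\Z$, and write $\cK=\K{M}$. The \emph{folding map} $\pi=\pi_M:\K{\infty}\to\cK$ is
\[
\pi(x)=R_\Delta(x-\nu_\Delta),\qquad x\in\Delta\in\cT_M .
\]
If $x$ lies in two complexes, both formulas give the vertex of $\cK$ labelled $\ell_M(x)$, so $\pi$ is well defined. It is the identity on $\cK$. By Lemma \ref{lem:geom}, $\pi$ is continuous and has the following property.

\begin{itemize}
\item[(F)] For $\Delta\in\cT_M$, the restriction of $\pi$ to $\Delta$ is an isometry onto $\cK$. For each $m\le M$ it maps the $m$-complexes in $\Delta$ bijectively to those in $\cK$, taking vertices to vertices.
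\end{itemize}
Let $\varphi_\Delta:\cK\to\Delta$ be the inverse of this restriction. Complexes overlap in $\mu$-null sets, so for Borel $F\ge0$ and $\Delta\in\cT_M$,
\begin{equation}\label{eq:unfold}
\int_\Delta F\,d\mu=\int_{\cK}F\circ\varphi_\Delta\,d\mu,
\qquad
\int_{\K{\infty}}F\,d\mu=\int_{\cK}\sum_{\Delta\in\cT_M}F\circ\varphi_\Delta\,d\mu .
\end{equation}

\section{The reflected process}\label{sec:reflected}

\subsection{The free Brownian motion}\label{sec:free}

Let $(Z_t,\bP^x)$ be the Brownian motion on $\K{\infty}$, and let $P_tF(x)=\bE^xF(Z_t)$. We quote three facts from \cite{Lin,Kum}. None of them involves labellings or folding.

\smallskip
\noindent\textbf{(B1)} $Z$ is a conservative strong Markov process with continuous paths. It is Feller: $\|P_tF-F\|_\infty\to0$ as $t\to0^+$ for $F\in C_0(\K{\infty})$. Its transition density $g(t,x,y)$ with respect to $\mu$ is jointly continuous, is symmetric in $x,y$, and satisfies the Chapman--Kolmogorov equation. With $d_w>0$ the walk dimension,
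\[
g(t,x,y)=N\,g(L^{d_w}t,Lx,Ly).
\]

\smallskip
\noindent\textbf{(B2)} There are constants $C,c>0$ and $d_J>1$ such that for all $t>0$ and $x,y\in\K{\infty}$,
\[
g(t,x,y)\le C\,t^{-d_f/d_w}\exp\Big(-c\big(|x-y|^{d_w}/t\big)^{1/(d_J-1)}\Big).
\]
This is \cite[Theorem 5.2]{Kum}; its hypothesis is Lemma \ref{lem:chain} below.

\smallskip
The third fact is the construction of $Z$ from random walks. Lindstr{\o}m's walk on $\V{m}{\infty}$ picks uniformly one of the $m$-complexes containing its position. It then jumps to another vertex of that complex, with a probability depending only on the length of the jump. Thus there are weights $p(r)$, independent of $m$, with $\sum_{y\in V_0\setminus\{x\}}p(|x-y|)=1$ for $x\in V_0$, such that the transition operator of the walk is
\begin{equation}\label{eq:walk}
W_mF(x)=\frac{\sum_{D\in\cT_m,\,D\ni x}A_DF(x)}{\#\{D\in\cT_m:D\ni x\}},
\qquad
A_DF(x)=\sum_{y\in V(D)\setminus\{x\}}p\big(L^{-m}|x-y|\big)F(y).
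\end{equation}
For Lindstr{\o}m's decimation invariant weights, the time-rescaled walks converge to $Z$ from every starting point in $V_*$ (\cite{Lin}, \cite[p.~208]{Kum}). We need this only at a fixed time.

\smallskip
\noindent\textbf{(B3)} Let $t>0$ and $j_m=\lfloor\theta L^{-md_w}t\rfloor$, where the constant $\theta>0$ fixes the unit of time. Then
\[
P_tF(x)=\lim_{m\to-\infty}W_m^{\,j_m}F(x),\qquad x\in V_*,\quad F\in C_b(\K{\infty}).
\]

\subsection{Folding the Brownian motion}

The \emph{reflected Brownian motion} on $\cK$ is $Z^M_t=\pi(Z_t)$, and $\bP^x_M$ denotes its law under $\bP^x$ for $x\in\cK$. Let $\rank(y')$ be the number of $M$-complexes containing $y'$. Following \cite{KOP}, set
\begin{equation}\label{eq:gM}
g_M(t,x,y)=\sum_{y'\in\pi^{-1}(y)}\rank(y')\,g(t,x,y'),\qquad t>0,\ x\in\K{\infty},\ y\in\cK .
\end{equation}
If $y$ is not a vertex of $\cK$, all these ranks equal $1$, so \eqref{eq:gM} covers both cases of the definition given there. For $f\in L^\infty(\cK)$ and $x\in\cK$ put
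\[
T^M_tf(x)=\int_{\cK}g_M(t,x,y)f(y)\,\mu(dy).
\]
The next two theorems comprise Theorems 4.1--4.3 of \cite{KOP}.

\begin{theorem}\label{th:main}
Let $\K{\infty}$ be a USNF with the GLP and let $M\in\Z$.
\begin{itemize}
\item[(1)] $g_M$ is continuous on $(0,\infty)\times\K{\infty}\times\cK$ and bounded on $[u,v]\times\cK\times\cK$ whenever $0<u<v<\infty$. Moreover, $T^M_t(L^\infty(\cK))\subset C_b(\cK)$ for $t>0$.
\item[(2)] $\|T^M_tf-f\|_\infty\to0$ as $t\to0^+$, for every $f\in C_b(\cK)$.
\item[(3)] $g_M(t+s,x,y)=\int_{\cK}g_M(t,x,z)g_M(s,z,y)\,\mu(dz)$ for $t,s>0$ and $x,y\in\cK$.
\item[(4)] $g_M(t,x,y)=g_M(t,y,x)$ for $t>0$ and $x,y\in\cK$.
\item[(5)] $g_M(t,x,y)=g_M(t,\pi(x),y)$ for $t>0$, $x\in\K{\infty}$ and $y\in\cK$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:process}
$(Z^M_t,\bP^x_M)$ is a strong Markov process with continuous paths and transition density $g_M$. It is Feller and strong Feller. For every $x\in\K{\infty}$, the law of $\pi(Z)$ under $\bP^x$ is $\bP^{\pi(x)}_M$.
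\end{theorem}

We begin by rewriting \eqref{eq:gM}. For $y'\in\pi^{-1}(y)$ we have $\varphi_\Delta(y)=y'$ exactly when $y'\in\Delta$, and this holds for $\rank(y')$ complexes $\Delta$. Therefore, for every $y\in\cK$,
\begin{equation}\label{eq:images}
g_M(t,x,y)=\sum_{\Delta\in\cT_M}g\big(t,x,\varphi_\Delta(y)\big).
\end{equation}
With \eqref{eq:unfold} this gives, for Borel $f$ on $\cK$ that is bounded or nonnegative,
\begin{equation}\label{eq:density}
P_t(f\circ\pi)(x)=\int_{\cK}g_M(t,x,y)f(y)\,\mu(dy),\qquad x\in\K{\infty}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:process}, given Theorem \ref{th:main}]
By \eqref{eq:density} and part (5), $P_t(f\circ\pi)=(T^M_tf)\circ\pi$ for bounded Borel $f$. So for a finite stopping time $\tau$ of the filtration $(\mathcal F_t)$ of $Z$, and any $x\in\K{\infty}$,
\[
\bE^x\big[f(Z^M_{\tau+t})\,\big|\,\mathcal F_\tau\big]=P_t(f\circ\pi)(Z_\tau)=T^M_tf(Z^M_\tau).
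\]
Hence under $\bP^x$ the process $Z^M$ is strong Markov, has transition density $g_M$, and starts at $\pi(x)$. This determines its law. Its paths are continuous because $\pi$ is. Parts (1) and (2) give the strong Feller and Feller properties.
\end{proof}

Theorem \ref{th:main} will follow from three lemmas, one for each of the observations (a)--(c).

\begin{lemma}\label{lem:cont}
The function $g_M$ is finite and continuous on $(0,\infty)\times\K{\infty}\times\cK$.
\end{lemma}

\begin{proof}
Let $0<u<v<\infty$, and let $R$ be so large that $|y|\le R$ on $\cK$. Suppose that $t\in[u,v]$, $|x|\le R$ and $y\in\cK$. For all but finitely many $\Delta$ we have $|\nu_\Delta|\ge4R$, and then $|x-\varphi_\Delta(y)|\ge|\nu_\Delta|/2$. For these $\Delta$, (B2) gives
\[
g\big(t,x,\varphi_\Delta(y)\big)\le C'\exp\big(-c'|\nu_\Delta|^{d_w/(d_J-1)}\big),
\]
where $C',c'>0$ do not depend on $t,x,y,\Delta$. The right side is summable by Lemma \ref{lem:geom}(1). So \eqref{eq:images} is a locally uniformly convergent series of continuous functions.
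\end{proof}

\begin{lemma}\label{lem:fibre}
For $t>0$, $x\in\K{\infty}$ and $y\in\cK$ we have $g_M(t,x,y)=g_M(t,\pi(x),y)$.
\end{lemma}

\begin{proof}
Let $m\le M$. For $z\in\V{m}{\infty}\cap\cK$ and a function $f$ on this set, let $Q_mf(z)$ be the mean of $A_Df(z)$ over the $m$-complexes $D$ with $z\in D\subset\cK$. We claim that
\begin{equation}\label{eq:step}
W_m(f\circ\pi)=(Q_mf)\circ\pi\qquad\text{on }\V{m}{\infty}.
\end{equation}
Take $x\in\V{m}{\infty}$ and put $z=\pi(x)$. Group the $m$-complexes $D\ni x$ according to the $M$-complex in which they lie. There are $\rank(x)$ groups. By (F), $\pi$ maps each group bijectively onto the family of $m$-complexes in $\cK$ that contain $z$. Also $A_D(f\circ\pi)(x)=A_{\pi(D)}f(z)$, because $\pi$ preserves distances on $D$. Thus the mean \eqref{eq:walk} defining $W_m(f\circ\pi)(x)$ consists of the terms of the mean defining $Q_mf(z)$, each repeated $\rank(x)$ times. The two means are equal, which is \eqref{eq:step}.

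Iterating, $W_m^{\,j}(f\circ\pi)=(Q_m^{\,j}f)\circ\pi$ for all $j$. This function takes the same value at $x$ and at $\pi(x)$, since $\pi\circ\pi=\pi$. Now let $f\in C_b(\cK)$ and $x\in V_*$, so that also $\pi(x)\in V_*$. Taking $j=j_m$ and $m\to-\infty$, we get from (B3)
\[
P_t(f\circ\pi)(x)=P_t(f\circ\pi)(\pi(x)).
\]
By \eqref{eq:density}, $g_M(t,x,\cdot)=g_M(t,\pi(x),\cdot)$ almost everywhere on $\cK$. Since $\mu$ has full support in $\cK$ and $V_*$ is dense, Lemma \ref{lem:cont} extends this to all $y$ and then to all $x$.
\end{proof}

\begin{lemma}\label{lem:sym}
For $t>0$ and $x,y\in\cK$ we have $g_M(t,x,y)=g_M(t,y,x)$.
\end{lemma}

\begin{proof}
Let $A,B\subset\cK$ be Borel sets. For $n\ge M$ put $A_n=\pi^{-1}(A)\cap\K{n}$ and $B_n=\pi^{-1}(B)\cap\K{n}$. The set $\K{n}$ consists of $N^{n-M}$ complexes of order $M$. So Lemma \ref{lem:fibre}, \eqref{eq:density} and \eqref{eq:unfold} give
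\[
I(A,B):=\int_A\int_Bg_M(t,x,y)\,\mu(dy)\mu(dx)=N^{M-n}\int_{A_n}\bP^x\big(Z_t\in\pi^{-1}(B)\big)\,\mu(dx).
\]
Let $I_n(A,B)=N^{M-n}\int_{A_n}\int_{B_n}g(t,x,y)\,\mu(dy)\mu(dx)$, which is symmetric in $A$ and $B$. Then
\[
0\le I(A,B)-I_n(A,B)\le N^{M-n}\int_{\K{n}}\bP^x\big(Z_t\notin\K{n}\big)\,\mu(dx)
=\int_{\cK}\bP^x\big(Z_{t_n}\notin\cK\big)\,\mu(dx),
\]
where $t_n=L^{(M-n)d_w}t$ and the equality is the scaling in (B1). Every point of $\cK$ other than its $k$ vertices is interior to $\cK$ in $\K{\infty}$, by nesting and Lemma \ref{lem:geom}(1). As $t_n\to0$ and $Z$ has continuous paths, the last integrand tends to $0$ at all these points, and so the integral tends to $0$. Hence $I(A,B)=\lim_nI_n(A,B)=I(B,A)$. Thus $g_M(t,\cdot,\cdot)$ is symmetric almost everywhere on $\cK\times\cK$, and everywhere by Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (1) follows from Lemma \ref{lem:cont}, the compactness of $\cK$ and dominated convergence. Parts (4) and (5) are Lemmas \ref{lem:sym} and \ref{lem:fibre}.

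For (3), sum the Chapman--Kolmogorov equation for $g(t+s,x,\varphi_\Delta(y))$ over $\Delta\in\cT_M$. By \eqref{eq:images}, part (5) and \eqref{eq:density},
\[
g_M(t+s,x,y)=\int_{\K{\infty}}g(t,x,z)\,g_M(s,\pi(z),y)\,\mu(dz)=\int_{\cK}g_M(t,x,z)\,g_M(s,z,y)\,\mu(dz).
\]

For (2), choose $\chi\in C_c(\K{\infty})$ with $0\le\chi\le1$ and $\chi=1$ on $\cK$, and let $F=\chi\cdot(f\circ\pi)$. Then $F=f$ on $\cK$ and $|f\circ\pi-F|\le\|f\|_\infty(1-\chi)$. So on $\cK$, by \eqref{eq:density},
\[
|T^M_tf-f|\le|P_tF-F|+\|f\|_\infty\,|\chi-P_t\chi| .
\]
The right side tends to $0$ uniformly as $t\to0^+$, by (B1).
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:fibre} also gives $T^M_tf(x)=\lim_{m\to-\infty}Q_m^{\,j_m}f(x)$ for $f\in C_b(\cK)$ and $x\in V_*\cap\cK$. Here $Q_m$ is the transition operator of Lindstr{\o}m's walk on the compact fractal $\cK$, and its definition does not involve the labels. The GLP serves only to realize the limit of these walks as a function of $Z$.
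\end{remark}

\appendix
\section{}

The bound (B2) is stated in \cite{Kum} under the following hypothesis. It was verified for the present fractals in \cite[Appendix A]{KOP}, and the underlying separation of complexes also appears in \cite[Proposition 5.1]{PS}. We include a brief proof, so as not to depend on those results.

\begin{lemma}\label{lem:chain}
There is an integer $n$ such that, for every $m\in\Z$, any $x,y\in\K{\infty}$ with $|x-y|\le L^m$ are joined by a chain of at most $n$ complexes of order $m$ in which consecutive members intersect.
\end{lemma}

\begin{proof}
Two intersecting (possibly equal) $j$-complexes differ by a vector in $L^j(V_0-V_0)$. Up to translation and scaling there are thus finitely many such pairs. So for some $a>0$, independent of $j$, any two disjoint $(j-1)$-complexes inside such a pair are at distance at least $aL^j$. Given two disjoint $i$-complexes, apply this at the least $j>i$ for which the $j$-complexes containing them intersect. It follows that their distance is at least $aL^i$.

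Fix an integer $r\ge1$ with $aL^r>1$. If $|x-y|\le L^m$, then any $(m+r)$-complexes containing $x$ and $y$ intersect. Their union consists of at most $2N^r$ complexes of order $m$, whose intersection graph is connected by Definition \ref{def:snf}(4), iterated. Take $n=2N^r$.
\end{proof}

\end{document}
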